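\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\cons}{\mathrm{cons}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\pD}{{}^{p}D}
\newcommand{\rD}{{}^{p/S}D}
\newcommand{\rtau}{{}^{p/S}\tau}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
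\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Relative perversity at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a finitely presented map $f:X\to S$ of $\Z[\frac1\ell]$-schemes, Hansen and Scholze attached a $t$-structure on \'etale sheaves on $X$ that induces the perverse one on each geometric fibre. We find the exact range of validity of their theorem. For torsion sheaves the $t$-structure exists over every base, with no condition on residue characteristics. For $\ell$-adic sheaves, with $\ell$ any prime, it exists if and only if every constructible subset of $f(X)$ has finitely many connected components. We also determine the perversities that admit a relative version. The main tool is a test for perversity by compactly supported cohomology of hyperplane complements, which takes the place of both Verdier duality and v-descent.
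\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Perverse sheaves \cite{BBDG} live on varieties over a field, but these varieties usually come in families. Hansen and Scholze \cite{HS} discovered that the theory behaves well in a family $f:X\to S$: the complexes on $X$ with perverse geometric fibres form the heart of a $t$-structure. Restricted forms of this notion had appeared in \cite{KL} and \cite{FS}. The proof in \cite{HS} descends to valuation rings and then uses the $t$-exactness of nearby cycles, obtained from Verdier duality. It therefore needs the coefficient prime $\ell$ to be invertible on $S$. To our knowledge, so does all later work on the subject, for instance \cite{CL,Kou}.

There is, however, also a good theory of perverse $\F_p$-sheaves in characteristic $p$, due to Gabber \cite{Gab} and Emerton--Kisin \cite{EK} and developed further in \cite{Cas,BBLSZ}. One would like to put these in families too, including families that pass from characteristic $0$ to characteristic $p$. Smooth base change and Verdier duality are then lost, and nearby cycles are neither constructible nor $t$-exact. We show that the relative perverse $t$-structure survives. The same method gives the optimal hypothesis for $\ell$-adic coefficients, which is new even when $\ell$ is invertible.

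Schemes are qcqs unless we say otherwise, and \emph{no prime is assumed to be invertible}. We write $D(X)$ for one of the following categories; details are in Section~\ref{sec:prelim}.
\begin{enumerate}
\item[(A)] For any ring $\Lambda$, the category $D_\tor(X,\Lambda)$ of complexes of \'etale $\Lambda$-modules whose cohomology sheaves are torsion as abelian sheaves.
\item[(B)] For a coherent ring $\Lambda$, the subcategory $D^b_{c,\tor}(X,\Lambda)$ of bounded complexes with constructible cohomology sheaves.
\item[(C)] For any prime $\ell$, and $\Lambda$ an algebraic extension $L$ of $\Q_\ell$ or its ring of integers $\cO_L$, the constructible $\ell$-adic category $D_\cons(X,\Lambda)$.
\end{enumerate}
These include the three settings of \cite[Theorem 1.1]{HS}.

For $Y$ of finite type over an algebraically closed field, let $\pD^{\le0}(Y)$ consist of the objects whose stalk at each $y\in Y$ lies in degrees $\le-\dim\overline{\{y\}}$, and let $\pD^{\ge1}(Y)$ be its right orthogonal. For $f:X\to S$ of finite type, let $\rD^{\le0}$ and $\rD^{\ge0}$ consist of the objects of $D(X)$ whose restrictions to all geometric fibres lie in $\pD^{\le0}$ and $\pD^{\ge0}$, respectively.

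\begin{theorem}\label{thm:main}
Let $f:X\to S$ be a map of finite type between qcqs schemes, of finite presentation in settings {\rm(B)} and {\rm(C)}.
\begin{enumerate}
\item[{\rm(i)}] In settings {\rm(A)} and {\rm(B)}, the pair $(\rD^{\le0},\rD^{\ge0})$ is a $t$-structure on $D(X)$.
\item[{\rm(ii)}] In setting {\rm(C)}, it is a $t$-structure if and only if every constructible subset of $S$ contained in $f(X)$ has finitely many connected components.
\end{enumerate}
\end{theorem}

By definition, both halves are preserved by any base change in $S$. The torsion hypothesis in (i) cannot be removed, by Example~\ref{ex:nontorsion}.

\begin{remark}
In setting (C), \cite{HS} asks that constructible subsets of $S$ have finitely many \emph{irreducible} components, as does \cite[\S6]{HRS} in the case $X=S$. It is observed in \cite[Remark 6.2]{HS} that the condition on connected components is necessary for $X=S$ and sufficient in characteristic $0$. That remark also suggests that irreducible components are unavoidable in positive characteristic, where a universally locally acyclic perverse sheaf over a connected base may vanish on some fibres but not on others. Part (ii) shows that for $D_\cons$ this is not an obstruction.

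The two conditions differ for $S=\Spec k[x_1,x_2,\dots]/(x_ix_j,\ i\ne j)$, with $k$ a field. Each constructible subset of $S$ is pulled back along the retraction onto finitely many axes, and so has finitely many connected components.
\end{remark}

The proof starts from a description of $\pD^{\ge0}$ in terms of a functor that commutes with base change.

\begin{theorem}\label{thm:test}
Let $k$ be an algebraically closed field and let $B\in D_\tor(\A^n_k,\Lambda)$ be concentrated in degrees $\ge-n$. Then $B\in\pD^{\ge0}$ if and only if $H^i_c(U,B)=0$ whenever $i<0$ and $U\subset\A^n_k$ is the complement of at most $n$ affine hyperplanes.
\end{theorem}

One direction is Artin vanishing. The other is a relative of \cite[R\'eciproque 4.1.6]{BBDG}, but it holds for $p$-torsion and uses a family of opens of finite type. We prove it by descent along the universal hyperplane avoiding a given point; the use of this incidence variety in perverse sheaf theory is familiar from \cite{Bry}. The argument works over any base and yields the following.

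\begin{theorem}\label{thm:push}
Let $X\to S$ be of finite type and let $h:T\to S$ be any map. In setting {\rm(A)}, the direct image $Rh_*:D(X_T)\to D(X)$ carries ${}^{p/T}D^{\ge0}$ into $\rD^{\ge0}$. In particular, nearby cycles over any valuation ring are perverse left $t$-exact on all torsion sheaves.
\end{theorem}

For $p$-torsion sheaves on $p$-adic formal schemes, this left exactness is stated as an expectation in \cite[Remark 4.14]{GZ}; we treat only schemes. Over a $p$-adic base it is close in spirit to Bhatt's theorem on absolute integral closures \cite{Bha}, which we do not use.

Finally, let $\fp:\Z_{\ge0}\to\Z$ be nonincreasing. Define ${}^{\fp/S}D^{\le0}$ and ${}^{\fp/S}D^{\ge0}$ as above, with $\fp(\dim\overline{\{y\}})$ in place of $-\dim\overline{\{y\}}$.

\begin{theorem}\label{thm:perversities}
If $\fp(n+1)\ge\fp(n)-1$ for all $n$, then $({}^{\fp/S}D^{\le0},{}^{\fp/S}D^{\ge0})$ is a $t$-structure in every case where Theorem~\ref{thm:main} gives one. If this inequality fails for some $n$, then there is a scheme of finite type over $\mathbb C[[t]]$ on which the pair is not a $t$-structure, in setting {\rm(A)} with $\Lambda=\F_\ell$.
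\end{theorem}

\section{\'Etale sheaves and perversity}\label{sec:prelim}

We fix conventions and record the results over a field that we take from the literature. Derived categories are regarded as stable $\infty$-categories, and geometric points are spectra of algebraically closed fields. Stratifications are finite, with finitely presented locally closed strata.

As in \cite{HS}, we work inside the left completion $D_\et(X,\Lambda)$ of the derived category of \'etale $\Lambda$-modules. In setting (B), a sheaf is constructible if it is locally constant with finitely presented values along a stratification. We use three standard facts. The category $D^b_{c,\tor}$ is preserved by $Rg_!$ for $g$ separated and finitely presented. It takes cofiltered limits of schemes with affine transition maps to colimits. Constructibility can be checked after a finitely presented surjection. These facts are usually stated for noetherian $\Lambda$. They extend to coherent $\Lambda$ because constructible sheaves are still stable under kernels, cokernels and extensions, and still have left resolutions by sheaves $u_!\Lambda$ with $u$ \'etale and finitely presented. If $\Lambda$ is torsion and regular in the sense of \cite{HS}, then it is coherent and finitely presented modules are perfect, so we recover their setting (B).

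In setting (C), let first $L/\Q_\ell$ be finite, with ring of integers $\cO$, uniformizer $\pi$ and residue field $\F$. View $\cO$ as a discrete ring, and write $A/\pi^m$ for the cone of $\pi^m$ on $A$. We take $D_\cons(X,\cO)$ to be the category of those $A\in D_\et(X,\cO)$ for which $A=\varprojlim A/\pi^m$ and $A/\pi\in D^b_{c,\tor}(X,\cO)$. It is the limit of the categories of perfect-constructible $\cO/\pi^m$-complexes. Pullbacks and stalks are understood to be $\pi$-completed. Inverting $\ell$ gives $D_\cons(X,L)$, and for infinite $L$ we take the colimit over finite subextensions. For the comparison with the pro-\'etale definition, see \cite{HRS} and \cite[\S2]{HS}.

Given $f:X\to S$ of finite type and $x\in X$, let $\delta(x)$ be the transcendence degree of $\kappa(x)$ over $\kappa(f(x))$. In every setting,
\begin{equation}\label{eq:conn}
\rD^{\le0}=\{A: A_{\bar x}\in D^{\le-\delta(x)}\text{ for all }x\in X\}.
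\end{equation}

Let $Y$ be of finite type over a field. The costalk of $B$ at $y\in Y$ is the cohomology of the strict henselization $Y_{(\bar y)}$ with support in its closed point. By \cite{Gab}, there is a $t$-structure on $D_\et(Y,\Lambda)$ with connective part \eqref{eq:conn}, whose coconnective part $\pD^{\ge0}$ consists of the bounded below complexes with costalk in $D^{\ge-\delta(y)}$ at each $y$. This condition is unchanged by algebraic extensions of the ground field, and $\pD^{\ge0}\subset D^{\ge-\dim Y}$. Both halves are stable under filtered colimits. Hence truncation commutes with $-\otimes\Q$, and the $t$-structure restricts to $D_\tor(Y,\Lambda)$.

\begin{theorem}\label{thm:field}
Let $Y$ be of finite type over an algebraically closed field $k$, and let $\ell$ be any prime.
\begin{enumerate}
\item[{\rm(i)}] Perverse truncation preserves $D^b_c(Y,\F_\ell)$, and all objects of the resulting heart have finite length.
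\item[{\rm(ii)}] If $Y$ is affine and $P$ lies in this heart, then $H^i_c(Y,P)=0$ for $i<0$. If $\ell=\operatorname{char}k$, the same holds for $i>0$.
\end{enumerate}
\end{theorem}

For $\ell\ne\operatorname{char}k$ this is in \cite[\S\S4.0, 4.1, 4.3]{BBDG}. For $\ell=\operatorname{char}k$, part (i) is \cite[10.3, 12.4]{Gab}, and part (ii) is \cite[Theorem 1.1]{BBLSZ} applied to an affine space containing $Y$.

\begin{corollary}\label{cor:artin}
If $Y$ is affine and $B\in D_\tor(Y,\Lambda)$ lies in $\pD^{\ge0}$, then $R\Gamma_c(Y,B)\in D^{\ge0}$.
\end{corollary}

\begin{proof}
The lowest nonzero group $H^i_c(Y,B)$ has nonzero $\ell$-torsion for some $\ell$. Replacing $B$ by the fibre of multiplication by $\ell$, we may assume $\Lambda=\F_\ell$. Write $B$ as a filtered colimit of objects $B_\alpha\in D^b_c(Y,\F_\ell)$. Then $B=\varinjlim{}^p\tau^{\ge0}B_\alpha$, and Theorem~\ref{thm:field} applies to each term.
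\end{proof}

Call a triangle $A'\to A\to A''$ in $D(X)$ a \emph{relative truncation} of $A$ if $A'\in\rD^{\le0}$, while $A''$ lies in $\rD^{\ge1}$ and is right orthogonal to $\rD^{\le0}$. This definition and the next lemma apply equally to any $\fp$.

\begin{lemma}\label{lem:formal}
Suppose that every object of $D(X)$ has a relative truncation, and that objects with zero stalks are zero. Then $(\rD^{\le0},\rD^{\ge0})$ is a $t$-structure.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the right orthogonal of $\rD^{\le0}$. The given triangles make $(\rD^{\le0},\mathcal R[1])$ a $t$-structure. If $A\in\mathcal R$, then $A\cong A''\in\rD^{\ge1}$. Conversely, if $A\in\rD^{\ge1}$, then each geometric fibre of $A'=\fib(A\to A'')$ lies both in $\pD^{\le0}$ and in its right orthogonal. So $A'=0$ and $A\in\mathcal R$.
\end{proof}

The hypothesis on stalks is clear except for $L$-coefficients, where we will verify it.

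\section{Hyperplane complements}\label{sec:hyper}

In this section we work in setting (A) and prove Theorems~\ref{thm:test} and~\ref{thm:push}. A \emph{test open} of $\A^n_k$ is the complement of at most $n$ affine hyperplanes.

\begin{definition}
A complex $B\in D(\A^n_S)$ is \emph{positive over $S$} if $B\in D^{\ge-n}$ and $R\Gamma_c(U,B)\in D^{\ge0}$ for every geometric point $\bar s\to S$ and every test open $U\subset\A^n_{\bar s}$.
\end{definition}

Test opens form a single family. Let $\check\PP^n_S$ be the dual projective space and put
\[
\mathcal H=(\check\PP^n_S)^n,\qquad
\mathcal U=\{(z,H_1,\dots,H_n): z\notin H_1\cup\dots\cup H_n\}\subset\A^n_S\times_S\mathcal H,
\]
with projections $a:\mathcal U\to\A^n_S$ and $g:\mathcal U\to\mathcal H$. The $H_i$ may be the hyperplane at infinity. The stalks of
\[
\Phi(B)=Rg_!a^*B\in D(\mathcal H)
\]
are the complexes $R\Gamma_c(U,B)$. Thus $B\in D^{\ge-n}$ is positive exactly when $\Phi(B)\in D^{\ge0}$.

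We will also use the following resolution. For a point $c\in\A^e(k)$ and a test open $V\subset\A^{n-e}_k$, the sets $U_J=\{z_j\ne c_j\text{ for }j\in J\}\times V$, with $J\subset\{1,\dots,e\}$, are test opens of $\A^n_k$. The extensions by zero of their constant sheaves form an exact sequence
\begin{equation}\label{eq:koszul}
0\to\bigoplus_{|J|=e}\Z_{U_J}\to\dots\to\bigoplus_{|J|=1}\Z_{U_J}\to\Z_{U_\emptyset}\to\Z_{\{c\}\times V}\to0.
\end{equation}

\begin{proposition}\label{prop:key}
Let $h:T\to S$ be any map and let $B\in D(\A^n_T)$ be positive over $T$. Then $(Rh_*B)|_{\A^n_s}\in\pD^{\ge0}$ for every $s\in S$.
\end{proposition}

\begin{proof}
Fix $x\in\A^n_s$ and put $e=\delta(x)$. We must show that the costalk of $(Rh_*B)|_{\A^n_s}$ at $x$ lies in $D^{\ge-e}$.

We first reduce to $e=0$. Order the coordinates so that $z_1,\dots,z_e$ is a transcendence basis of $\kappa(x)/\kappa(s)$. View $\A^n_S$ as $\A^{n-e}$ over $\A^e_S$, and likewise for $T$. Then $x$ is a closed point of the fibre over the generic point of $\A^e_s$, and its local ring in that fibre is its local ring in $\A^n_s$. By \eqref{eq:koszul}, the complexes $R\Gamma_c(\{c\}\times V,B)$ lie in $D^{\ge-e}$. So $B[-e]$ is positive over $\A^e_T$, and we may replace $(h,B,n)$ by $(\A^e_T\to\A^e_S,\,B[-e],\,n-e)$.

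Now $e=0$. The case $n=0$ is the left exactness of $Rh_*$, so let $n\ge1$. Since $Rh_*$ commutes with passage to strict henselizations, we may assume that $S$ is strictly henselian with closed point $s$. Then $\kappa(x)/\kappa(s)$ is finite and purely inseparable.

For an $S$-scheme $Y$, not necessarily quasicompact, let $\Psi:D^+(Y_T)\to D^+(Y_s)$ be $Rh_*$ followed by restriction to $Y_s$. This functor preserves $D^{\ge0}$ and commutes with \'etale pullback. By proper base change for torsion sheaves, it also commutes with proper pushforward. Let $\bar B$ be the extension by zero of $B$ to $\PP^n_T$, and for $Y$ over $\PP^n_S$ set
\[
F(Y)=R\Gamma\bigl(Y_s,\Psi(\bar B|_{Y_T})\bigr).
\]
The base change maps make $F$ contravariant in $Y$. (For coherence, form $\Psi$ on the total topos of a diagram of schemes, where it is computed termwise.) The functor $F$ is an \'etale sheaf. Hence it satisfies descent along smooth surjections, as these have sections \'etale locally. We stress that $\Psi$ need not commute with smooth pullback.

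Let $P\subset\check\PP^n_S$ be the open subscheme obtained by deleting from the \emph{special fibre} the hyperplanes through $x$. It is smooth and surjective over $S$. Let $I\subset\PP^n\times P$ be the incidence scheme. The map $I\to\PP^n_S$ is smooth, and its open image $W$ has special fibre $\PP^n_s\setminus\{x\}$. The costalk in question is therefore
\[
\fib\bigl(F(\PP^n_S)\to F(W)\bigr).
\]
We compute it by descent along $\PP^n\times P\to\PP^n_S$ and $I\to W$. The $m$-th terms of the two \v Cech nerves are $\PP^n\times P^{m+1}$ and its closed subscheme
\[
I_m=\{(z,H_0,\dots,H_m):z\in H_0\cap\dots\cap H_m\}.
\]
So the costalk is the totalization of the cosimplicial object
\[
E^m=\fib\bigl(F(\PP^n\times P^{m+1})\to F(I_m)\bigr).
\]
Let $g_m$ be the projection from the complement of $I_m$ to $P^{m+1}$, and put $C_m=Rg_{m!}\bar B\in D(P^{m+1}_T)$. Commuting $\Psi$ with pushforward along the proper maps $I_m\to\PP^n\times P^{m+1}\to P^{m+1}$ gives
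\[
E^m=R\Gamma(P^{m+1}_s,\Psi C_m).
\]

We claim that $C_m\in D^{\ge-m}$. Its stalk at a geometric point $(H_0,\dots,H_m)$ is
\[
R\Gamma_c\Bigl(\bigcup_{i=0}^m(\A^n\setminus H_i),B\Bigr).
\]
If $m\ge n$, this lies in $D^{\ge-m}$ because $B\in D^{\ge-n}$. If $m<n$, all intersections of the $m+1$ opens $\A^n\setminus H_i$ are test opens, and the claim follows from positivity by Mayer--Vietoris for compact supports.

Thus $E^m\in D^{\ge-m}$. The fibre of $\mathrm{Tot}_mE^\bullet\to\mathrm{Tot}_{m-1}E^\bullet$ is a direct summand of $E^m[-m]$, so it lies in $D^{\ge0}$. Since $D^{\ge0}$ is stable under extensions and limits, $\mathrm{Tot}\,E^\bullet\in D^{\ge0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
If $B\in\pD^{\ge0}$, the vanishing is Corollary~\ref{cor:artin}. Conversely, the vanishing says that the negative cohomology sheaves of $\Phi(B)$ have zero stalks at the closed points of $\mathcal H$. They are then zero, because the support of a local section is closed. So $B$ is positive over $k$, and Proposition~\ref{prop:key} with $h=\mathrm{id}$ gives $B\in\pD^{\ge0}$.
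\end{proof}

This proof shows that $\pD^{\ge0}(\A^n_k)$ consists exactly of the positive complexes. The same then holds for any field $k$, by passing to an algebraic closure. Positivity is unaffected by field extensions, since $\Phi$ commutes with base change. Using local embeddings into affine space, we conclude that \emph{the condition $\pD^{\ge0}$ is invariant under arbitrary extensions of the ground field}. Moreover, on $\A^n_S$ the category $\rD^{\ge0}$ consists exactly of the complexes that are positive over $S$.

\begin{proof}[Proof of Theorem~\ref{thm:push}]
The claim is local on $X$ and $S$, and compatible with pushforward along closed immersions. So we may take $X=\A^n_S$. By the preceding remarks, it is then Proposition~\ref{prop:key}.
\end{proof}

\section{Torsion coefficients}

We now prove Theorem~\ref{thm:main}(i), beginning with setting (A).

\begin{proposition}\label{prop:support}
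Let $X\to S$ be of finite type and let $B\in D_\tor(X,\Lambda)$ be bounded below. Assume that $R\Gamma_Z(U,B)\in D^{\ge-m}$ whenever $U$ is affine and \'etale over $X$ and $Z\subset U$ is closed with fibres over $S$ of dimension $\le m$. Then $B\in\rD^{\ge0}$.
\end{proposition}

\begin{proof}
The hypothesis is preserved by restriction to opens and by pushforward along closed immersions, so let $S$ be affine and $X=\A^n_S$. Write $S=\varprojlim S_i$ with $S_i$ affine of finite type over $\Z$, and let $q_i:\A^n_S\to\A^n_{S_i}$ be the projections. Each $Rq_{i*}B$ satisfies the hypothesis over $S_i$. Continuity of \'etale cohomology, applied to stalks, gives $B=\varinjlim q_i^*Rq_{i*}B$. The conclusion is stable under base change and filtered colimits, so we may assume that $S$ is of finite type over $\Z$.

For $y\in X$, let $\iota_y:\Spec\kappa(y)\to X$ be the inclusion, and let $M_y$ be the restriction to $y$ of the local cohomology complex $R\underline\Gamma_{\overline{\{y\}}}B$. The complexes $\varinjlim_{\dim Z\le k}R\underline\Gamma_ZB$ form the Cousin filtration of $B$. It is finite, with graded pieces
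\begin{equation}\label{eq:cousin}
\bigoplus_{\dim\overline{\{y\}}=k}R\iota_{y*}M_y.
\end{equation}
It thus suffices to show that $R\iota_{y*}M_y\in\rD^{\ge0}$.

Near $y$, the fibres of $\overline{\{y\}}\to S$ have dimension $\le\delta(y)$. Hence $M_y\in D^{\ge-\delta(y)}$ by hypothesis. Let $t\in S$ be the image of $y$, and let $K$ be the derived pushforward of $M_y$ to $X_t$. The costalk of $K$ at $y$ is the stalk of $M_y$, and its other costalks vanish, so $K\in\pD^{\ge0}(X_t)$. Now apply Theorem~\ref{thm:push} to $K$ and $\Spec\kappa(t)\to S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in setting {\rm(A)}]
We start as in \cite[\S6]{HS}. By \eqref{eq:conn}, the category $\rD^{\le0}$ is presentable and stable under colimits and extensions. So it is the connective part of a $t$-structure \cite[Proposition 1.4.4.11]{HA}. By Lemma~\ref{lem:formal}, it is enough to show that each coconnective object $B$ of this $t$-structure lies in $\rD^{\ge0}$.

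If $d$ bounds the fibre dimension of $f$, then $D^{\le-d}\subset\rD^{\le0}$, so $B\in D^{\ge-d}$. Let $B_N$ be the fibre of multiplication by $N\ge1$ on $B$. For $u:U\to X$, $Z$ and $m$ as in Proposition~\ref{prop:support}, the cone of $N$ on $u_!\Lambda_Z[m]$ lies in $\rD^{\le0}$. Mapping it to $B$ shows that $R\Gamma_Z(U,B_N)\in D^{\ge-m}$. Therefore $B_N\in\rD^{\ge0}$. As $B$ is torsion, it is the filtered colimit of the $B_N$, and we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in setting {\rm(B)}]
We show that the truncations of setting (A) preserve constructibility. Over a geometric point this is Lemma~\ref{lem:coherent} below. In particular, the two meanings of $\pD^{\ge0}$ agree on constructible complexes.

Let $A\in D^b_{c,\tor}(X,\Lambda)$ and let $\bar s\to S$ be a geometric point. Write $\bar s$ as a cofiltered limit of affine finitely presented $S$-schemes. The truncation triangle of $A|_{X_{\bar s}}$ spreads to a triangle $A'\to A|_{X_{S'}}\to A''$ of constructible complexes over one of them, say $S'$. By Lemma~\ref{lem:locus} below, after replacing $S'$ by a finitely presented locally closed subscheme containing the image of $\bar s$, we have $A'\in{}^{p/S'}D^{\le0}$ and $A''\in{}^{p/S'}D^{\ge1}$. So the pullback of $\rtau^{\le0}A$ to $X_{S'}$ is $A'$, which is constructible.

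As $\bar s$ varies, the images of the schemes $S'$ are constructible and cover $S$, so finitely many of them cover. Thus $\rtau^{\le0}A$ becomes constructible after a finitely presented surjection, and is constructible.
\end{proof}

It remains to prove the two lemmas. For invertible $\ell$, the first corresponds to \cite[Lemma 6.4]{HS}.

\begin{lemma}\label{lem:locus}
For $A\in D^b_{c,\tor}(X,\Lambda)$, the set of $s\in S$ with $A|_{X_s}\in\pD^{\le0}$ is constructible, and so is the set with $A|_{X_s}\in\pD^{\ge0}$.
\end{lemma}

\begin{proof}
The first claim holds because the fibre dimension of a constructible subset of $X$ is a constructible function on $S$. For the second we may assume $X=\A^n_S$. By Theorem~\ref{thm:test}, the complement of the set is the union of the images in $S$ of the sets where the constructible complexes $\tau^{<-n}A$ and $\tau^{<0}\Phi(A)$ have nonzero stalk.
\end{proof}

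\begin{lemma}\label{lem:coherent}
Let $Y$ be of finite type over an algebraically closed field and let $\Lambda$ be coherent. Then perverse truncation preserves $D^b_{c,\tor}(Y,\Lambda)$.
\end{lemma}

\begin{proof}
The perverse heart of $D_\tor(Y,\Lambda)$ is the category of $\Lambda$-modules in that of $D_\tor(Y,\Z)$. Let $\mathcal S$ be the class of its objects of the form $P\otimes_EM$. Here $P$ is a simple constructible perverse $\F_\ell$-sheaf for some $\ell$, $E$ is the finite field $\End(P)$, and $M$ is an $E\otimes\Lambda$-module that is finitely presented over $\Lambda$. These objects are constructible. Since $\Hom(P,-)$ commutes with direct sums in the heart, the maps $P\otimes_EM\to P\otimes_EM'$ are induced by maps $M\to M'$, and there are no nonzero maps between objects with different $P$. So $\mathcal S$ is stable under kernels and cokernels.

The same is true of the class $\mathcal S'$ of objects having a finite filtration with graded pieces in $\mathcal S$, by a standard argument (compare \cite{Rin}). Let $\phi:Q\to R$ be a map between objects with filtrations of lengths $a,b\ge1$. We show by induction on $a+b$ that $\ker\phi$ has a filtration of length $a$ and $\coker\phi$ one of length $b$. If $b>1$, let $R'$ be an intermediate step of the filtration of $R$, and put $K=\ker(Q\to R/R')$. Then $\ker\phi=\ker(K\to R')$, and $\coker\phi$ is an extension of $\coker(Q\to R/R')$ by $\coker(K\to R')$, so induction applies. The case $a>1$ is dual.

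Hence the bounded complexes with perverse cohomology in $\mathcal S'$ form a thick subcategory $\mathcal T\subset D^b_{c,\tor}(Y,\Lambda)$ that is stable under truncation. By Theorem~\ref{thm:field}(i), it contains $K\otimes_{\F_\ell}M$ for every $K\in D^b_c(Y,\F_\ell)$ and every finitely presented $\Lambda/\ell$-module $M$.

To see that $\mathcal T$ is everything, it suffices to treat the extension by zero of a local system on a stratum, given by a finite group $G$ acting on a finitely presented torsion $\Lambda$-module $M$. Filtering $M$, we may assume that the action factors through the semisimple quotient $R$ of some $\F_\ell[G]$. As $R$ is a separable $\F_\ell$-algebra, $M$ is an $R\otimes\Lambda$-linear direct summand of $R\otimes_{\F_\ell}M$, where $R$ acts on the first factor. The sheaf attached to this last module lies in $\mathcal T$.
\end{proof}

\begin{example}[Failure without torsion]\label{ex:nontorsion}
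Suppose that $M=\Lambda\otimes\Q$ is nonzero. We show that the fibrewise conditions need not define a $t$-structure on $D_\et(X,\Lambda)$. We use that on a normal integral scheme, the constant sheaf $M$ is the derived pushforward of $M$ from the generic point, since higher Galois cohomology is torsion.

Let $S=\Spec\mathbb C[[t]]$ and let $E/S$ be the cubic $y^2z=x^3+x^2z+tz^3$, a regular scheme with nodal special fibre. Let $X$ be the spectrum of the section ring of a very ample line bundle on $E\times\PP^1$. It is normal of relative dimension $3$, so $M_X[3]$ is right orthogonal to $\rD^{\le-1}$.

Let $o$ be the vertex of $X_s$, let $Z\subset X_s$ be the cone over $\{\text{node}\}\times\PP^1$, and let $\nu$ be the normalization map of $X_{s,\mathrm{red}}$. The source of $\nu$ is again a cone, so $\nu^{-1}(o)$ is one point. We get an exact sequence
\[
0\to M_{X_s}\to\nu_*M\to M_{Z\setminus o}\to0,
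\]
whose middle term has zero costalk at $o$. Thus $H^2_o(X_s,M)=H^1_o(Z,M_{Z\setminus o})$. This group contains $M$, by the sequence $0\to M_{Z\setminus o}\to M_Z\to M_o\to0$. Hence $M_{X_s}[3]\notin\pD^{\ge0}$.
\end{example}

\section{Adic coefficients}

Say that a scheme satisfies $(*)$ if each of its constructible subsets has finitely many connected components. By Lemma~\ref{lem:components} at the end of this section, the condition in Theorem~\ref{thm:main}(ii) holds if and only if $X$ satisfies $(*)$.

As in \cite{HS}, the issue is to bound torsion uniformly in the fibres. The next proposition reduces this to finitely many fibres. For an object $Q$ of an abelian category, let $\langle Q\rangle$ be the smallest full subcategory containing $Q$ and stable under kernels and cokernels.

\begin{proposition}\label{prop:points}
Let $f:X\to S$ be finitely presented, with $X$ satisfying $(*)$. Let $\F$ be a finite field, and let $Q$ lie in the relative perverse heart of $D^b_c(X,\F)$. There are finitely many geometric points of $S$ such that any $P\in\langle Q\rangle$ vanishing on the fibres over these points is zero.
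\end{proposition}

\begin{proof}
Let $\ell$ be the characteristic of $\F$. We may stratify $S$, pass to a finite open cover of $X$, and push forward along closed immersions, since these operations are exact and detect zero objects. Stratifying first, we may assume that $f$ is surjective, so that $S$ satisfies $(*)$, and that $\ell$ is either zero or invertible on $S$. We may then assume $X=\A^n_S$ with $n\ge1$, and use the notation of Section~\ref{sec:hyper}.

We claim that there is one stratification of $\mathcal H$ along which the cohomology sheaves of $\Phi(P)$ are locally constant for all $P\in\langle Q\rangle$.

If $\ell=0$ on $S$, then Theorem~\ref{thm:field}(ii) shows that $\Phi$ is an exact functor from the heart to constructible sheaves on $\mathcal H$. Any stratification along which $\Phi(Q)$ is locally constant will do.

If $\ell$ is invertible, let $j:\mathcal U\to\PP^n_{\mathcal H}$ be the inclusion, an affine open immersion. By \cite[Corollaire 4.1.3]{BBDG} on the fibres, $P\mapsto j_!a^*P$ is an exact functor to relatively perverse sheaves on $\PP^n_{\mathcal H}/\mathcal H$. By Deligne's generic local acyclicity \cite[Th.\ finitude, 2.13]{Del} and noetherian approximation, there is a stratification of $\mathcal H$ such that $j_!a^*Q$ is universally locally acyclic over each stratum. Universally locally acyclic complexes of $\F$-modules are stable under cones and, by \cite[Theorem 1.9]{HS}, under relative perverse truncation. So $j_!a^*P$ is universally locally acyclic over each stratum for all $P\in\langle Q\rangle$. Its proper pushforward $\Phi(P)$ is then locally constant on the strata. This proves the claim.

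By Lemma~\ref{lem:components}, the strata have finitely many connected components. Choose a geometric point in each, and regard these as geometric points of $S$. If $P\in\langle Q\rangle$ vanishes over them, then $\Phi(P)=0$. By \eqref{eq:koszul} with $e=n$, all stalks of $P$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)}, sufficiency]
Assume that $X$ satisfies $(*)$. We construct relative truncations, starting with $\Lambda=\cO$ finite over $\Z_\ell$. Give $\mathcal C=D^b_{c,\tor}(X,\cO)$ its relative perverse $t$-structure, with heart $\mathcal P$ and cohomology functors $H^i$. The objects of $\mathcal P$ killed by $\pi$ form the heart of $D^b_c(X,\F)$.

Let $A\in D_\cons(X,\cO)$. The triangles $A/\pi^a\to A/\pi^{a+b}\to A/\pi^b$ give a Bockstein spectral sequence $(E_r,d_r)$ in $\mathcal P$, with $E_1=\bigoplus_iH^i(A/\pi)$. The object $E_r$ is a quotient of
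\[
Z_r=\operatorname{im}\Bigl(\bigoplus_iH^i(A/\pi^r)\to E_1\Bigr),
\]
and the preimage of $\ker d_r$ is $Z_{r+1}$. By induction, $E_r$ and $\operatorname{im}d_r$ lie in $\langle E_1\rangle$. On any one geometric fibre $E_1$ has finite length, so $d_r$ vanishes there for large $r$. Proposition~\ref{prop:points} now gives
\begin{equation}\label{eq:bock}
d_r=0\ \text{ on $X$ for all large $r$.}
\end{equation}
In other words, the decreasing chain $Z_r$ stabilizes.

The category $\mathrm{Pro}(\mathcal C)$ has a $t$-structure given by termwise truncation, with heart $\mathrm{Pro}(\mathcal P)$, and the constant pro-objects form a stable subcategory. Consider the bounded object $\widehat A=(A/\pi^r)_r$. The cone of $\pi$ on $\widehat A$ is the constant object $A/\pi$. In the resulting long exact sequence, the cokernel of $\pi$ on $\bigoplus_iH^i(\widehat A)$ is the pro-object $(Z_r)_r$, and the kernel is $(E_1/Z_r)_r$. Both are constant by \eqref{eq:bock}. Hence the cone of $\pi$ on each $H^i(\widehat A)$ is constant, and so is the cone of $\pi$ on each truncation of $\widehat A$.

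Taking limits in $D_\et(X,\cO)$, we obtain a triangle
\[
A'=\varprojlim_r\rtau^{\le0}(A/\pi^r)\to A\to A''=\varprojlim_r\rtau^{\ge1}(A/\pi^r)
\]
of $\pi$-complete objects. Modulo $\pi$, the two towers are constant as pro-objects. This has three consequences. The objects $A'$ and $A''$ lie in $D_\cons(X,\cO)$. The two limits commute with restriction to geometric fibres, as one checks modulo $\pi$. Finally $A'/\pi\in\mathcal C^{\le0}$, so $A'\in\rD^{\le0}$ by \eqref{eq:conn} and Nakayama's lemma.

If $C\in D_\cons(X,\cO)$ lies in $\rD^{\le0}$ and $K\in\mathcal C^{\ge1}$, then
\[
R\!\Hom(C,K)=\varinjlim_mR\!\Hom(C/\pi^m,K)\in D^{\ge1},
\]
where the equality holds because $\pi$ is nilpotent on $K$. Passing to the limit gives $R\!\Hom(C,A'')\in D^{\ge1}$. The same argument on each geometric fibre gives $A''\in\rD^{\ge1}$. So our triangle is a relative truncation, and Lemma~\ref{lem:formal} settles the case $\Lambda=\cO$.

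Next let $\Lambda=L$. The case just proved, applied to $\mathrm{id}_X$, gives a standard $t$-structure on $D_\cons(X,\cO)$ for which stalks are $t$-exact. Let $C\in D_\cons(X,\cO)$, with standard cohomology objects $C^i$. A summand $\cO/\pi^r$ in a stalk of $C^i$ produces a nonzero $d_r$. So \eqref{eq:bock} for $\mathrm{id}_X$ shows that one power $\pi^N$ kills the torsion in all stalks of all $C^i$. The image $\pi^NC^i$ has torsion-free stalks and becomes isomorphic to $C^i$ after inverting $\ell$. It follows that $C[\frac1\ell]=0$ if its stalks vanish. It also follows that if $C[\frac1\ell]\in\rD^{\le0}$, then the objects $(\pi^NC^i)[-i]$ lie in $\rD^{\le0}$ integrally, and $C[\frac1\ell]$ is an iterated extension of their images. Both statements hold on geometric fibres as well. Hence inverting $\ell$ takes relative truncations to relative truncations, and Lemma~\ref{lem:formal} applies.

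Finally, the triangles constructed above commute with finite extensions of $L$. The case of infinite $L$ follows by passing to the colimit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)}, necessity]
We adapt the example in \cite[Remark 6.2]{HS}. Suppose that the condition fails. Then some finitely presented locally closed subscheme $C\subset S$ contained in $f(X)$ has an infinite sequence of disjoint nonempty open and closed subsets $C_1,C_2,\dots$. The constructible topology of $C$ is compact, so there is a point $s\in C\setminus\bigcup C_m$ such that every constructible set containing $s$ meets $\bigcup C_m$. Let $\phi:C\to\Z_\ell$ be the continuous function equal to $\ell^m$ on $C_m$ and to $0$ elsewhere.

Choose a closed point $x\in X_s$, and a finitely presented locally closed subscheme $Z\subset X_C$ that contains $x$ and is quasi-finite over $S$. Let $A$ be the extension by zero of the cone of $\phi$ on $\Lambda_Z$. If the $t$-structure existed, we could form $A'=\rtau^{\le-1}A$. The fibres of $A$ have finite support, so their perverse and standard truncations agree. Thus $A'$ has stalk $\Lambda[1]$ at $x$ and vanishes over each $C_m$. But the Euler characteristic of the stalks of $A'$ is a constructible function on $X$. The set where it equals $-1$ therefore has constructible image in $S$. This image contains $s$ and misses $\bigcup C_m$, a contradiction.
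\end{proof}

\begin{lemma}\label{lem:components}
Let $f:X\to S$ be finitely presented. Then $X$ satisfies $(*)$ if and only if every constructible subset of $S$ contained in $f(X)$ has finitely many connected components.
\end{lemma}

\begin{proof}
Such a subset is the image of its preimage, which gives one direction. For the other, it suffices to show that $X$ is a finite union of connected subsets, since the same argument then applies to each finitely presented locally closed subscheme of $X$. We may stratify $S$, and so assume that $f$ is surjective and $S$ satisfies $(*)$.

Now use noetherian approximation and noetherian induction, spreading out the geometric irreducible components of a generic fibre. After a further stratification, we obtain a finite locally free surjection $S'\to S$ such that $X_{S'}$ is a finite union of subschemes that are flat and finitely presented over $S'$, with geometrically irreducible fibres. Over each connected component of $S$, the number of connected components of $S'$ is at most the degree. Under an open surjection with connected fibres, the preimage of a connected open set is connected. So $X_{S'}$, and hence $X$, is a finite union of connected subsets.
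\end{proof}

\section{Other perversities}

We obtain the remaining perversities by alternating standard and middle perverse truncations. The device comes from the construction of perverse coherent sheaves by Deligne and Arinkin--Bezrukavnikov \cite{AB}; see also \cite{Bon}.

\begin{proof}[Proof of Theorem~\ref{thm:perversities}]
Assume first that $r(n)=n+\fp(n)$ is nondecreasing. Theorem~\ref{thm:main} gives the relative perverse $t$-structure on $D(X)$. Applied to $\mathrm{id}_X$, with Lemma~\ref{lem:components} in setting (C), it also gives the standard one. Let $D_n$ consist of the objects whose stalks vanish at all $x$ with $\delta(x)>n$. Then $D_{-1}=0$, and $D_d=D(X)$ if $d$ bounds the fibre dimension. Standard truncation preserves $D_n$.

Relative perverse truncation preserves the bounded below objects of $D_n$. Indeed, this can be checked on a geometric fibre. There, in settings (B) and (C), an object of $D_n$ is supported on a closed subset of dimension $\le n$. In setting (A) it is a filtered colimit of such objects, since the pieces \eqref{eq:cousin} vanish for $k>n$. Truncation commutes with pushforward along closed immersions and with filtered colimits, whence the claim. Moreover,
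\begin{equation}\label{eq:compare}
D_n\cap D^{\le-n}\subset\rD^{\le0},\qquad D_n\cap\rD^{\ge0}\subset D^{\ge-n}.
\end{equation}
The first inclusion follows from \eqref{eq:conn}. It implies the second, because it forces the map $\tau^{<-n}B\to B$ to vanish for $B\in D_n\cap\rD^{\ge0}$.

For $0\le n\le d$, put
\[
\mathcal L_n=D_n\cap D^{\le\fp(n)},\qquad\mathcal R_n=D_n\cap\rD^{>r(n)}.
\]
By \eqref{eq:compare}, $\mathcal L_n\subset\rD^{\le r(n)}$ and $\mathcal R_n\subset D^{>\fp(n)}$. Hence $\Hom(\mathcal L_m,\mathcal R_n)=0$ for all $m,n$. For $m\le n$ this follows from $r(m)\le r(n)$, and for $m\ge n$ from $\fp(m)\le\fp(n)$.

Each $\mathcal L_n$ is contained in ${}^{\fp/S}D^{\le0}$. Conversely, any $C\in{}^{\fp/S}D^{\le0}$ is an iterated extension of $\tau^{\le\fp(d)}C\in\mathcal L_d$ and of the objects $\tau^{>\fp(n+1)}\tau^{\le\fp(n)}C\in\mathcal L_n$ for $n<d$. So each $\mathcal R_n$ is right orthogonal to ${}^{\fp/S}D^{\le0}$. The same argument on geometric fibres shows that $\mathcal R_n\subset{}^{\fp/S}D^{\ge1}$.

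We now show by induction on $n$ that each $A\in D_n$ has a relative truncation for $\fp$. Put $A_1=\tau^{>\fp(n)}A$ and $A_2=\rtau^{\le r(n)}A_1$. The fibre of $A\to A_1$ lies in $\mathcal L_n$, and the cone of $A_2\to A_1$ lies in $\mathcal R_n$. Thus $A_2$ is the fibre of a map between objects of $D^{>\fp(n)}$, so it lies in $D^{>\fp(n)}$. On the other hand, its stalks at points with $\delta(x)=n$ lie in degrees $\le r(n)-n=\fp(n)$. They therefore vanish, and $A_2\in D_{n-1}$. By the octahedral axiom, a relative truncation of $A_2$ yields one of $A_1$, and then one of $A$. Lemma~\ref{lem:formal} gives the first assertion.

Now assume that $\fp(n+1)\le\fp(n)-2$. Let $S=\Spec\mathbb C[[t]]$ and $X=\{uv=t\}\times\A^n$, and let $K$ be the derived pushforward of $\F_\ell$ from the generic point of $X$. Then $K[-\fp(n+1)]$ is right orthogonal to ${}^{\fp/S}D^{\le-1}$. As $X$ is normal, $\tau^{\le0}K=\F_\ell$.

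Let $Z\cong\A^n$ be the double locus of $X_s$ and let $\nu$ be the normalization map of $X_s$. The sequence
\[
0\to\F_\ell\to\nu_*\F_\ell\to\F_{\ell,Z}\to0
\]
does not split, since $\nu_*\F_\ell$ has no sections supported on $Z$. It defines a map $\F_{\ell,Z}[-1]\to K|_{X_s}$, which is nonzero because $\Hom(\F_{\ell,Z},\tau^{\ge1}K|_{X_s})=0$. After shifting by $-\fp(n+1)$, the source sits in degree $\fp(n+1)+1\le\fp(n)-1$, so it lies in ${}^{\fp}D^{\le-1}(X_s)$. Hence $K[-\fp(n+1)]\notin{}^{\fp/S}D^{\ge0}$, and the pair is not a $t$-structure.
\end{proof}

\end{document}
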